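\documentclass{article}

\usepackage[a4paper,margin=90pt]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{booktabs}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Maximin Shares in Hereditary Set Systems,\\ One Agent at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give a short proof of Hummel's theorem that $n$ agents with hereditary
    set system valuations can each receive an $n/(2n-1)$ fraction, and hence at
    least half, of their maximin share. The original proof combines a counting
    argument with the theory of envy-free matchings in bipartite graphs. We keep
    the count and replace the matching theory by a two-case induction that
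    serves one agent per step. Its invariant is that the waiting agents would
    gain nothing by borrowing a single bundle from the others. The proof needs
    neither Hall's theorem nor alternating paths, and it relies on no outside
    result. It also covers agents with different, but nested, set systems.
\end{abstract}

\section{Introduction}

When indivisible items are shared among $n$ agents, it may be impossible to give
everyone the $1/n$ fraction of the total value that \citet{Steinhaus:48} asked
for in cake cutting. \citet{Budish:11} proposed a more modest benchmark, the
\emph{maximin share (MMS)}: the value of the worst bundle in the best
$n$-partition that an agent can form. Even this may be out of reach for additive
valuations~\cite{Kurokawa:18}, so one asks what fraction of it can be guaranteed.

In many applications, only some combinations of items can be used together. Jobs
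must fit in a schedule, and purchases must fit in a budget. Typically, a usable
set remains usable when items are dropped from it. \citet{Li:21} modelled this
through \emph{hereditary set system valuations}, under which a bundle is worth as
much as its best usable subset, and they obtained a guarantee of $11/30$.
\citet{Hummel:25} raised the guarantee to $1/2$, and more precisely to
$n/(2n-1)$. This theorem is the subject of the present paper.

Hummel's proof runs the \emph{lone divider} algorithm of
\citet{Aigner-Horev:22}. In each round, one waiting agent cuts a bundle for each
waiting agent. Some of these bundles are then handed out through a non-empty
\emph{envy-free matching}, in which no agent left waiting would accept any bundle
that is handed out. A count shows that the next agent is again able to cut. The
count is short. Most of the work lies in the existence of the matching, which is
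imported from a structure theorem for bipartite graphs.

\subsection{Contributions}

In \cref{sec:existence}, we prove the $n/(2n-1)$ guarantee directly from the
definitions. The new ingredient is a weaker invariant than that of the lone
divider. We allow waiting agents to accept bundles that are already handed out.
We require only that, by redistributing their own bundles and borrowing
\emph{one} other, they could not satisfy more of their members. Envy-freeness may
force a large group of agents to be served together, and finding that group is a
matching problem. The weaker invariant can be maintained while agents are served
one at a time, so no group has to be found. \Cref{tab:tools} shows what this
saves. In \cref{sec:entitlement}, we note that the same proof gives Hummel's
extension to nested set systems.

\begin{table}[t]
    \centering
    \begin{tabular}{ll}
        \toprule
        \textbf{Analysis of repeated cutting} & \textbf{Graph theory used} \\
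        \midrule
        \citet{Aigner-Horev:22}, used in~\cite{Hummel:25}
            & Structure theorem, via alternating sequences \\
        \citet{Bogomolnaia:23} & Gallai--Edmonds decomposition \\
        \citet{Akrami:25}; \citet{Feige:25} & Hall's theorem, applied twice \\
        \Cref{thr:existence} & None \\
        \bottomrule
    \end{tabular}
    \caption{Ways of turning the agents' ability to cut (\cref{lem:cut}) into an
    allocation.}
    \label{tab:tools}
\end{table}

Two ingredients are not ours. Letting one agent cut again for all who are waiting
goes back to \citet{Steinhaus:48} and \citet{Kuhn:67}. The restriction to
independent bundles and the count in \cref{lem:cut} are due to
\citet{Hummel:25}, and we prove the count again in full. What we simplify is the
argument that connects the two. The allocations obtained are still ones that a
lone divider procedure could produce. We do not revisit Hummel's upper bound of
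$2/3$ or his polynomial-time $2/5$-approximation.

\subsection{Additional Related Work}

The matching lemma behind the lone divider first appears in the work of
\citet{Kuhn:67}; see~\cite{Aigner-Horev:22} for its history. The shortest
treatment we know is that of \citet{Feige:25}, which follows \citet{Akrami:25}.
It applies Hall's theorem~\cite{Hall:35} once to find a smallest set of bundles
accepted by too few agents, and a second time to match those agents. Combined
with Hummel's count, this is the simplest earlier route to the theorem that we are
aware of. \citet{Dawson:01} gives an algorithmic version of Kuhn's method, which
we know only through citations and have not compared with ours. The improving
reshuffles defined below play the role that augmenting paths~\cite{Berge:57} play
in matching theory, although we never construct a path.

Hereditary set system valuations are fractionally subadditive (XOS). Results for
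that larger class do not imply the theorem, as the best guarantee we know of there
is the recent $5/16$ of \citet{Li:26}.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be a set of \emph{agents} and $M$ a finite set of
\emph{items}. A \emph{bundle} is a possibly empty subset of $M$. A \emph{partial
allocation} $A=(A_1,\dots,A_n)$ consists of pairwise disjoint bundles, where agent
$i$ \emph{holds} $A_i$. It is \emph{complete} if the bundles cover $M$. If agent
$i$ has valuation function $v_i$, then her \emph{maximin share} is
\[
    \mu_i=\max_{(P_1,\dots,P_n)}\;\min_{1\le j\le n} v_i(P_j)\;,
\]
where the maximum is over all partitions of $M$ into $n$ bundles. An allocation is
\emph{$\alpha$-approximate MMS} if $v_i(A_i)\ge\alpha\mu_i$ for all $i\in N$.

\subsection{Hereditary Set System Valuations}

A \emph{hereditary set system} $(M,\mathcal{F})$ is given by a non-empty family
$\mathcal{F}$ of bundles that is closed under taking subsets. The members of
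$\mathcal{F}$ are called \emph{independent}. Agent $i$ has a value $v_{ig}\ge0$
for each item $g$, and we write $w_i(B)=\sum_{g\in B}v_{ig}$. Her valuation
function is
\[
    v_i(B)=\max\{w_i(I): I\subseteq B,\ I\in\mathcal{F}\}\;.
\]
Thus $v_i$ is monotone, and $v_i(B)=w_i(B)$ when $B$ is independent. By taking a
best independent subset of each bundle in a partition that attains $\mu_i$, agent
$i$ obtains $n$ pairwise disjoint independent bundles, each worth at least
$\mu_i$ to her.

\section{Existence}\label{sec:existence}

Let $x_i=\frac{n}{2n-1}\mu_i$. Agent $i$ \emph{accepts} a bundle $B$ if
$v_i(B)\ge x_i$, and \emph{rejects} it otherwise. She is \emph{satisfied} if she
accepts the bundle she holds. We begin with Hummel's count, which says that
losing $k$ rejected bundles costs an agent at most $k$ of her own.

\begin{lemma}\label{lem:cut}
    Let $0\le k<n$, and let $C$ be the union of $k$ independent bundles that
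    agent $i$ rejects. Then $M\setminus C$ contains $n-k$ pairwise disjoint
    independent bundles that she accepts.
\end{lemma}

\begin{proof}
    The rejected bundles are independent, so $w_i(C)\le kx_i$. Take pairwise
    disjoint independent bundles $P_1,\dots,P_n$ with $w_i(P_j)\ge\mu_i$. Each
    $P_j\setminus C$ is independent, and if $i$ rejects it, then
    \[
        w_i(P_j\cap C)>\mu_i-x_i=\frac{n-1}{n}\,x_i\ge\frac{k}{k+1}\,x_i\;.
    \]
    This holds for at most $k$ indices $j$, since $k+1$ of them would give
    $w_i(C)>kx_i$.
\end{proof}

Now consider a partial allocation and a group $S\subseteq N$. A \emph{reshuffle}
of $S$ assigns to the members of $S$ the bundles of distinct agents, at most one
of whom is outside $S$. A bundle taken from outside $S$ is \emph{borrowed}. The
group is \emph{stuck} if no reshuffle would satisfy more members of $S$ than are
satisfied now. Reshuffles are only hypothetical, so the lender need not be
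compensated.

\begin{theorem}\label{thr:existence}
    Under hereditary set system valuations, there is a partial allocation in
    which every agent $i$ holds an independent bundle worth at least
    $\frac{n}{2n-1}\mu_i$ to her.
\end{theorem}

\begin{proof}
    We maintain a partial allocation $A$ of independent bundles and a group $S$
    such that
    \[
        \text{$S$ is stuck, and every agent outside $S$ is satisfied.}
    \]
    This holds when $S=N$ and all bundles are empty, as a reshuffle then changes
    nothing. We show that whenever $S\neq\emptyset$, some agent $d$ can be removed
    from $S$. After $n$ such steps, everyone is satisfied.

    \medskip\noindent
    \emph{Case 1: Some $d\in S$ accepts a bundle $A_j$ with $j\notin S$.}
    Leave $A$ unchanged. Agent $d$ is satisfied, or else $S$ would improve by
    letting her borrow $A_j$. Consider any reshuffle of $S\setminus\{d\}$. If it
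    does not use $A_d$, let $d$ keep $A_d$. If it does, then it borrows nothing
    else, so let $d$ borrow $A_j$. Either way, we obtain a reshuffle of $S$ in
    which $d$ remains satisfied. An improvement for $S\setminus\{d\}$ would
    therefore be an improvement for $S$. Hence $S\setminus\{d\}$ is stuck.

    \medskip\noindent
    \emph{Case 2: Every member of $S$ rejects every bundle held outside $S$.}
    Choose any $d\in S$. By \cref{lem:cut} with $k=n-|S|$, she accepts $|S|$
    pairwise disjoint independent bundles that avoid those held outside $S$.
    Discard the old bundles of $S$ and hand out the new ones, one to each member,
    so that as many members of $S\setminus\{d\}$ as possible are satisfied. Agent
    $d$ is satisfied, whichever bundle she gets. A reshuffle of $S\setminus\{d\}$
    can satisfy a member only with a new bundle, and the new bundles are already
    handed out in the best way. Hence $S\setminus\{d\}$ is stuck.
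\end{proof}

Since valuations are monotone and $n/(2n-1)>1/2$, giving the leftover items to any
agent yields Theorem~3.1 and Corollary~3.2 of~\cite{Hummel:25}, in the numbering
of the arXiv version.

\begin{corollary}
    Every instance with hereditary set system valuations has a complete
    $n/(2n-1)$-approximate MMS allocation, and in particular a $1/2$-approximate
    one.
\end{corollary}

Case~1 explains why exactly one bundle may be borrowed. With none, we could not
conclude that $d$ is satisfied. With two, the rest of the group might take both
$A_d$ and $A_j$.

\section{Entitled Hereditary Set System Valuations}\label{sec:entitlement}

\citet{Hummel:25} also allows each $v_i$ to be defined from its own hereditary
family $\mathcal{F}_i$, as long as the agents can be numbered so that
$\mathcal{F}_1\subseteq\dots\subseteq\mathcal{F}_n$. He calls these valuations
\emph{entitled}. They arise when items have common costs and agents have different
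budgets. To handle them, we need only specify which agent cuts.

\begin{corollary}\label{cor:entitled}
    Under entitled hereditary set system valuations, there is a partial
    allocation with $A_i\in\mathcal{F}_i$ and $v_i(A_i)\ge\frac{n}{2n-1}\mu_i$ for
    every agent $i$.
\end{corollary}

\begin{proof}
    Follow the proof of \cref{thr:existence}, maintaining that each bundle is
    independent for its holder and for every member of $S$. This is true of the
    empty bundles, and Case~1 changes no bundle. In Case~2, choose $d=\min S$. The
    bundles held outside $S$ lie in $\mathcal{F}_d$, so \cref{lem:cut} applies to
    agent $d$ and the family $\mathcal{F}_d$. The new bundles lie in
    $\mathcal{F}_d$, and hence in $\mathcal{F}_i$ for all $i\in S$. The rest of
    the proof does not refer to independence.
\end{proof}

Because every agent ends up with an independent bundle, \cref{thr:existence} and
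\cref{cor:entitled} are also the statements from which~\cite{Hummel:25} derives
its existence results for conflicting items, interval scheduling and budget
constraints.

\section{Conclusion}

The $n/(2n-1)$ guarantee follows from one count and an induction with two cases.
The induction uses the valuations only through \cref{lem:cut}, so it applies to
any thresholds for which the conclusion of that lemma holds. For example, if every
bundle is treated as admissible, it shows without Hall's theorem that the residual
maximin share of \citet{Feige:25} can be guaranteed under monotone valuations. The
argument does not narrow the gap between $n/(2n-1)$ and Hummel's upper bound of
$2/3$ for $n\ge3$.

\end{document}
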